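\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newenvironment{pf}{\noindent{\sc Proof: }}{\hfill$\Box$\par\medskip}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\tr{\operatorname{tr}}
\def\hm{\widehat\mu}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{The $n$ block problem for the structured singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The {\it robust stability problem} of J.~Doyle \cite{doy} and
M.~Safonov \cite{saf} starts from an operator $A$ on an orthogonal sum
$H=H_1\oplus\dots\oplus H_n$ of finite dimensional complex Hilbert
spaces. It asks how large a block diagonal operator
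$\Delta=\Delta_1\oplus\dots\oplus\Delta_n$ must be before $I-\Delta A$
can be singular. The answer is the reciprocal of the {\it structured
singular value}
$$
\mu(A)\ =\ \max\{\rho(\Delta A):\ \Delta\mbox{ block diagonal},\
\|\Delta\|\le1\},
$$
where $\rho$ is the spectral radius. As this number is hard to compute,
it is usually replaced by the upper bound
$$
\hm(A)\ =\ \inf\{\|DAD^{-1}\|:\ D=d_1I\oplus\dots\oplus d_nI,\ d_i>0\},
$$
which can be found by convex optimization. Let $\gamma_n$ be the
smallest constant such that $\hm(A)\le\gamma_n\,\mu(A)$ whenever there
are $n$ blocks, whatever their dimensions.

Doyle proved in 1982 that $\gamma_n=1$ for $n\le3$. With four blocks the
two quantities can differ; see the survey \cite{pd}. In numerical
experiments they tend to stay close, which raised the question of how
$\gamma_n$ behaves for large $n$. A.~Megretski \cite{meg} gave an upper
bound, usually quoted as linear growth in $n$, and S.~Treil \cite{tre}
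proved that $\gamma_n$ is unbounded. To our knowledge the rate of growth
has remained open. We know of no earlier lower bound that grows like a
power of $n$, and of no upper bound that is $o(\sqrt n)$.

The case of three blocks has a counterpart in interpolation theory.
J.~Agler and J.~McCarthy \cite{am} solved the extremal three point Pick
problem on the bidisk by taking an {\it active kernel}, a positive matrix
that certifies extremality, and keeping track of ranks. With three nodes,
the positive matrices that describe a non-degenerate problem are forced to
have rank one, and the solution can be read off from them. The problem
defining $\hm(A)$ also has an active matrix. When it has rank one, a worst
perturbation $\Delta$ can be read off from it, and $\mu(A)=\hm(A)$.

In this article we follow that plan for any number of blocks. Rank one is
no longer automatic, and we determine what it costs to impose it. This
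gives the order of growth of $\gamma_n$.

\begin{theorem}\label{main}
For every $n\ge2$,
$$
\frac19\,\sqrt{\frac n{\log n}}\ \le\ \gamma_n\ \le\
300\,\sqrt{\frac n{\log n}} .
$$
The lower bound is given by an explicit matrix with one dimensional
blocks.
\end{theorem}

Active matrices are defined in Section~1. The upper bound is proved in
Section~2, by lowering the rank first to two and then to one. The lower
bound is proved in Section~3. Logarithms are natural, and the constants
have not been optimized.

\section{Notation and Preliminaries}

Let $P_i$ be the orthogonal projection of $H$ onto $H_i$. We write
$|\xi|$ for the length of a vector, $\|T\|$ for the operator norm, and
$\|T\|_2$ for the Hilbert--Schmidt norm.

We call the problem {\it scalar} if every block is one dimensional, and
then write $A=(a_{ij})$. In a scalar problem, $\mu$ is unchanged by a
diagonal similarity. It does not increase on passing to a principal
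submatrix, since $\Delta$ may be taken to vanish at the other indices.

For $t\ge0$, call a non-zero positive semi-definite operator $X$ on $H$
{\it $t$-admissible} if
\begin{equation}\label{adm}
\tr(P_iAXA^*)\ \ge\ t^2\,\tr(P_iX),\qquad i=1,\dots,n .
\end{equation}
Call it {\it active} if it is $\hm(A)$-admissible. For a rank one
operator $X=\xi\xi^*$, condition (\ref{adm}) reads
\begin{equation}\label{one}
|P_iA\xi|\ \ge\ t\,|P_i\xi|,\qquad i=1,\dots,n .
\end{equation}
The following duality is well known \cite{pd,msf}; we include the short
proof.

\begin{lemma}\label{dual}
The largest $t$ for which there is a $t$-admissible operator is $\hm(A)$.
The largest $t$ for which there is one of rank one is $\mu(A)$.
\end{lemma}

\begin{pf}
Multiplying (\ref{adm}) by $d_i^2$ and summing gives
$$
t\,\|DX^{1/2}\|_2\ \le\ \|DAX^{1/2}\|_2\ \le\
\|DAD^{-1}\|\,\|DX^{1/2}\|_2 ,
$$
so $t\le\hm(A)$. Put $s=\hm(A)$, and suppose that nothing is
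$s$-admissible. Then the compact convex set of vectors
$$
\big(\tr P_i(AXA^*-s^2X)\big)_{i=1}^n,\qquad X\ge0,\quad \tr X=1,
$$
misses the closed positive orthant. So some linear functional with
non-negative coefficients $d_i^2$ is strictly negative on it. By
compactness we may take every $d_i>0$. Then $A^*D^2A-s^2D^2$ is negative
definite, so $\|DAD^{-1}\|<s$, which is impossible.

If $\xi\ne0$ satisfies (\ref{one}), there are contractions $\Delta_i$
taking $P_iA\xi$ to $tP_i\xi$. Then $\Delta A\xi=t\xi$, so $t\le\mu(A)$.
Conversely, if $\Delta$ is a block diagonal contraction, an eigenvector
of $\Delta A$ whose eigenvalue has modulus $t$ satisfies (\ref{one}).
\end{pf}

We need two classical inequalities. If $g$ is holomorphic and bounded by
$1$ on the polydisk $\D^N$, then
\begin{equation}\label{schwarz}
\sum_{k=1}^N(1-|z_k|^2)\left|\frac{\partial g}{\partial z_k}(z)\right|
\ \le\ 1 .
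\end{equation}
(Move $z$ to the origin by an automorphism, and apply Cauchy's estimate
on the disks through the origin.) The second is Hardy's inequality: for
non-negative $f$ in $L^2(0,1)$,
\begin{equation}\label{hardy}
\int_0^1\Big(\int_0^tf\Big)^2\,\frac{dt}{t^2}\ \le\ 4\int_0^1f^2 .
\end{equation}

\section{The $n$ block problem}

Most of the work concerns scalar problems. In the first four lemmas $A$
is an $N$-by-$N$ matrix, with $N$ arbitrary, and we assume:

\medskip
(a) The problem is scalar.

(b) $\mu(A)\le1$.
\medskip

For $z$ in $\D^N$, let $Z$ be the diagonal matrix with entries
$z_1,\dots,z_N$. By (b), the function
$$
R(z)\ =\ (I-AZ)^{-1}A
$$
is holomorphic on $\D^N$. It satisfies the resolvent identity
\begin{equation}\label{res}
R(z)-R(z')\ =\ R(z)(Z-Z')R(z')\ =\ R(z')(Z-Z')R(z).
\end{equation}
For any function $F$ of $z$, let $F^{(j)}$ be the function obtained by
setting $z_j$ equal to $0$.

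\begin{lemma}\label{cycles}
Suppose $|z_k|=\frac13$ for every $k$. For $j\ne k$ put
$w_{jk}=|R^{(k)}_{jk}R^{(j)}_{kj}|$. Then $w_{jk}=w_{kj}$, and
$\sum_{k\ne j}w_{jk}\le\frac94$ for every $j$.
\end{lemma}

\begin{pf}
The symmetry is clear. Let $g_j=R^{(j)}_{jj}$. By (\ref{res}), for all
$j,k$ and at every point of $\D^N$,
\begin{equation}\label{cav}
R^{(j)}_{jk}=(1-z_jg_j)R_{jk},\qquad R^{(k)}_{jk}=(1-z_kg_k)R_{jk}.
\end{equation}
In particular $g_j=(1-z_jg_j)R_{jj}$. The function $g_j$ does not depend
on $z_j$. If $|g_j|>1$ at some point, we could take $z_j=1/g_j$ there and
conclude that $g_j=0$. So $|g_j|\le1$ on $\D^N$.

For $k\ne j$, (\ref{res}) also gives
$\partial g_j/\partial z_k=R^{(j)}_{jk}R^{(j)}_{kj}$. When all the
coordinates have modulus $\frac13$, it follows from (\ref{schwarz}) that
$$
\sum_{k\ne j}|R^{(j)}_{jk}R^{(j)}_{kj}|\ \le\ \frac98 .
$$
At such a point, the factors $1-z_jg_j$ and $1-z_kg_k$ in (\ref{cav})
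have modulus between $\frac23$ and $\frac43$. Hence
$|R^{(k)}_{jk}|\le2|R^{(j)}_{jk}|$, and the lemma follows.
\end{pf}

Let $\mathbf 1$ be the vector with every entry equal to $1$, and define
holomorphic vector valued functions on $\D^N$ by
$$
\eta(z)=(I-AZ)^{-1}\mathbf 1,\qquad \phi(z)=Z\eta(z).
$$
Thus $\eta=\mathbf 1+A\phi$. In the next two lemmas, norms and inner
products of functions are taken in $L^2$ of normalized Lebesgue measure
on the torus $|z_1|=\dots=|z_N|=\frac13$.

\begin{lemma}\label{orth}
For all complex numbers $c_1,\dots,c_N$,
$$
\Big\|\sum_jc_j\phi_j\Big\|^2\ \ge\ \frac34\sum_j|c_j|^2\|\phi_j\|^2 .
$$
\end{lemma}

\begin{pf}
Let $e_k$ be the $k$th standard basis vector. As
$(I-AZ^{(k)})\eta=\mathbf 1+\phi_kAe_k$, we have
$\eta=\eta^{(k)}+\phi_kR^{(k)}e_k$. So for $j\ne k$,
\begin{equation}\label{diff}
\phi_j-\phi_j^{(k)}\ =\ z_jR^{(k)}_{jk}\phi_k .
\end{equation}
A holomorphic function that vanishes when $z_k=0$ is orthogonal to every
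function that does not depend on $z_k$, as one sees by integrating in
$z_k$ first. Therefore $\phi_k$ is orthogonal to $\phi_j^{(k)}$. For the
same reason, $\phi_j-\phi_j^{(k)}$ is orthogonal to $\phi_k^{(j)}$. Hence
$$
\la\phi_j,\phi_k\ra\ =\ \la\phi_j-\phi_j^{(k)},\,\phi_k-\phi_k^{(j)}\ra ,
$$
and (\ref{diff}) gives
$$
|\la\phi_j,\phi_k\ra|\ \le\ \frac19\int w_{jk}\,|\phi_j|\,|\phi_k| .
$$
By Lemma~\ref{cycles},
$$
\sum_{j\ne k}|c_jc_k|\,|\la\phi_j,\phi_k\ra|
\ \le\ \frac19\int\sum_{j\ne k}w_{jk}\,
\frac{|c_j\phi_j|^2+|c_k\phi_k|^2}2
\ \le\ \frac14\sum_j|c_j|^2\|\phi_j\|^2 .
$$
Expanding $\|\sum c_j\phi_j\|^2$ finishes the proof.
\end{pf}

\begin{lemma}\label{rows}
There are positive numbers $v_1,\dots,v_N$ such that
$$
\sum_j|a_{ij}|^2v_j\ \le\ 12\,v_i,\qquad i=1,\dots,N .
$$
\end{lemma}

\begin{pf}
Let $v_i=\|\phi_i\|^2$. Each $\phi_j$ has mean zero, so by
Lemma~\ref{orth},
$$
9v_i\ =\ \|\eta_i\|^2\ =\ 1+\Big\|\sum_ja_{ij}\phi_j\Big\|^2
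\ \ge\ 1+\frac34\sum_j|a_{ij}|^2v_j .
$$
This gives both assertions.
\end{pf}

We can now pass from rank two to rank one. The logarithm in
Theorem~\ref{main} comes from this step.

\begin{lemma}\label{two}
Let $x_1,\dots,x_N$ be vectors in $\C^2$, not all zero, and let
$y_i=\sum_ja_{ij}x_j$. Let $\eps>0$, and suppose that
$$
|x_i|^2\le\eps_i|y_i|^2,\qquad 0\le\eps_i\le\eps,\qquad i=1,\dots,N .
$$
Then
$$
\sum_i\eps_i\ \ge\ \frac1{192}\,\log\frac1{4\eps} .
$$
\end{lemma}

\begin{pf}
We may assume that $4\eps<1$. Delete the indices for which $x_i=0$. This
preserves (b) and the remaining $y_i$, and does not increase
$\sum\eps_i$. After a diagonal similarity we may then assume that
$|x_i|=1$, and so $|y_i|^{-2}\le\eps_i$, for every $i$.

Take $v_i$ from Lemma~\ref{rows}, scaled so that the numbers $u_i=1/v_i$
sum to $1$. Regard $u$ as a probability measure on the indices. The
function $f_i(j)=|a_{ij}|/u_j$ satisfies
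$$
\int f_i^2\,du\ =\ \sum_j|a_{ij}|^2v_j\ \le\ \frac{12}{u_i}.
$$
Let $f_i^*$ be its decreasing rearrangement on $(0,1)$, and let
$h_i(t)=\int_0^tf_i^*$. Then
\begin{equation}\label{small}
\sum_{j\in B}|a_{ij}|\ =\ \int_Bf_i\,du\ \le\ h_i(t)
\qquad\mbox{whenever } u(B)\le t,
\end{equation}
and by (\ref{hardy}),
\begin{equation}\label{energy}
u_i\int_0^1h_i(t)^2\,\frac{dt}{t^2}\ \le\ 48 .
\end{equation}

Fix $t$ in $(0,1)$ and a unit vector $e$ in $\C^2$, and let
$$
B\ =\ \{i:\ |\la y_i,e\ra|\le1+h_i(t)\}.
$$
We claim that $u(B)>t$. Suppose not; then some index lies outside $B$.
Let $\xi_j=\la x_j,e\ra$ for $j\notin B$, and $\xi_j=0$ for $j\in B$. For
every $i\notin B$, (\ref{small}) gives
$$
|(A\xi)_i|\ \ge\ |\la y_i,e\ra|-h_i(t)\ >\ 1\ \ge\ |\xi_i| .
$$
So $\xi\ne0$, and $\xi\xi^*$ is $t'$-admissible for some $t'>1$. By
Lemma~\ref{dual} this contradicts (b), and the claim is proved.

Now let $e$ be uniformly distributed on the unit sphere of $\C^2$. Then
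$|\la y_i,e\ra|^2/|y_i|^2$ is uniformly distributed on $[0,1]$, so $i$
belongs to $B$ with probability at most $\eps_i(1+h_i(t))^2$. Averaging
the claim, we get
$$
t\ \le\ \sum_iu_i\eps_i\big(1+h_i(t)\big)^2
\ \le\ 2\eps+2\sum_iu_i\eps_ih_i(t)^2 .
$$
Therefore
$$
\frac t4\ \le\ \sum_i\eps_iu_ih_i(t)^2,\qquad 4\eps\le t<1 .
$$
Divide by $t^2$, integrate from $4\eps$ to $1$, and use (\ref{energy}).
\end{pf}

We now drop assumptions (a) and (b), and return to $n$ blocks of
arbitrary dimensions. To bring an active operator down to rank two we use
Gaussian sampling, a standard device in semi-definite programming
\cite{lstz}.

\begin{lemma}\label{gauss}
Suppose $s=\hm(A)>0$. There are a non-zero operator $T:\C^2\to H$ and a
set $J\subseteq\{1,\dots,n\}$ with the following properties. For
$i\notin J$, $P_iT=0$. For $i\in J$, the numbers $p_i=\|P_iT\|_2^2$ and
$q_i=\|P_iAT\|_2^2$ are positive, and
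$$
\max_{i\in J}\frac{p_i}{q_i}\ \le\ \frac{16\,n^{2/3}}{s^2},\qquad
\sum_{i\in J}\frac{p_i}{q_i}\ \le\ \frac{16\,n}{s^2}.
$$
\end{lemma}

\begin{pf}
By Lemma~\ref{dual} there is an active $X$. Put $\tau_i=\tr(P_iX)$ and
$\sigma_i=\tr(P_iAXA^*)$, so that $\sigma_i\ge s^2\tau_i$. Let
$J=\{i:\tau_i>0\}$. Let the two columns of $T$ be $X^{1/2}\zeta_1$ and
$X^{1/2}\zeta_2$, where $\zeta_1,\zeta_2$ are independent standard complex
Gaussian vectors in $H$. Then $P_iT=0$ for $i\notin J$.

Let $i\in J$. Diagonalizing $P_iXP_i$ shows that $p_i/\tau_i$ is a convex
combination of random variables with density $xe^{-x}$ on $(0,\infty)$.
The same holds for $q_i/\sigma_i$. In particular $p_i$ and $q_i$ are
almost surely positive. As $x^9$ and $x^{-9/5}$ are convex,
$$
\E(p_i/\tau_i)^9\le\Gamma(11)<13^6,\qquad
\E(q_i/\sigma_i)^{-9/5}\le\Gamma(1/5)<5 .
$$
H\"older's inequality, with exponents $6$ and $6/5$, gives
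$$
\E(p_i/q_i)^{3/2}\ \le\ 13\cdot5^{5/6}\,(\tau_i/\sigma_i)^{3/2}
\ <\ 64\,s^{-3}.
$$
So $T$ can be chosen with $\sum_{i\in J}(p_i/q_i)^{3/2}\le64ns^{-3}$. The
bound on the maximum is immediate, and the bound on the sum follows from
H\"older's inequality.
\end{pf}

\begin{theorem}\label{upper}
For every problem with $n\ge2$ blocks,
$$
\hm(A)\ \le\ 300\,\sqrt{\frac n{\log n}}\ \mu(A).
$$
\end{theorem}

\begin{pf}
By homogeneity, it is enough to prove that $s=\hm(A)$ is at most
$300\sqrt{n/\log n}$ whenever $\mu(A)\le1$. Assume $s>0$, and take $T$
and $J$ from Lemma~\ref{gauss}. We shall build a scalar problem of size
$N=2|J|$.

For $i\in J$, write the polar decomposition $P_iT=V_iY_i$. Here
$V_i:\C^2\to H_i$ is a contraction, and $Y_i$ is a $2$-by-$2$ matrix with
$\|Y_i\|_2^2=p_i$. As $P_iAT$ has rank at most two, there is a unit
vector $b_i$ in $H_i$ with $|b_i^*AT|^2\ge q_i/2$. Define a contraction
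$U_i:H_i\to\C^2$ by
$$
U_ih\ =\ \frac1{\sqrt2}\begin{pmatrix}\la h,b_i\ra\\ \la h,b_i\ra
\end{pmatrix}.
$$
Let $V:\C^N\to H$ and $U:H\to\C^N$ be the direct sums of these maps, with
$U$ equal to zero on the blocks outside $J$. Put $\tilde A=UAV$.

If $Z$ is a diagonal contraction on $\C^N$, then $VZU$ is a block
diagonal contraction on $H$. So
$$
\rho(Z\tilde A)\ =\ \rho(VZUA)\ \le\ 1,
$$
and $\tilde A$, regarded as a scalar problem, satisfies (a) and (b).

Stack the $Y_i$ to form an $N$-by-$2$ matrix $Y$. Then $VY=T$, so $Y\ne0$
and $\tilde AY=UAT$. Denote the rows of $Y$ and $\tilde AY$ by
$x_{i\alpha}$ and $y_{i\alpha}$, where $i\in J$ and $\alpha=1,2$. We have
$$
|x_{i1}|^2+|x_{i2}|^2=p_i,\qquad |y_{i\alpha}|^2\ge q_i/4 .
$$
So Lemma~\ref{two} applies, with $\eps_{i\alpha}=4|x_{i\alpha}|^2/q_i$
and $\eps=64n^{2/3}/s^2$. It gives
\begin{equation}\label{final}
\frac{64\,n}{s^2}\ \ge\ \frac1{192}\,\log\frac{s^2}{256\,n^{2/3}} .
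\end{equation}

If $s^2\ge256\,n^{5/6}$, the logarithm in (\ref{final}) is at least
$\frac16\log n$, and so $s^2\le73728\,n/\log n$. Otherwise, since
$\log n\le6n^{1/6}$, we have $s^2\le1536\,n/\log n$. Both constants are
less than $300^2$.
\end{pf}

\section{Finding matrices with a large gap}

To show that Theorem~\ref{upper} has the right order, we need scalar
problems for which both $\hm$ and $\mu$ can be estimated. For
skew-symmetric matrices, an active matrix of rank at most two can be
written down.

\begin{lemma}\label{skew}
If the problem is scalar and $A^t=-A$, then $\hm(A)=\|A\|$.
\end{lemma}

\begin{pf}
Let $s=\|A\|$, and choose unit vectors with $A\xi=s\zeta$ and
$A^*\zeta=s\xi$. Conjugating the second equation gives
$A\bar\zeta=-s\bar\xi$. So $X=\xi\xi^*+\bar\zeta\bar\zeta^{\,*}$
satisfies
$$
(AXA^*)_{ii}\ =\ s^2(|\zeta_i|^2+|\xi_i|^2)\ =\ s^2X_{ii}.
$$
By Lemma~\ref{dual}, $\hm(A)\ge s$. Taking $D=I$ gives the reverse
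inequality.
\end{pf}

Let $\lambda_1,\dots,\lambda_N$ be distinct complex numbers, with
$N\ge2$, and consider the Cauchy matrix
\begin{equation}\label{cauchy}
a_{ii}=0,\qquad a_{ij}=\frac1{\lambda_i-\lambda_j}\quad(i\ne j).
\end{equation}
We claim no priority for this kernel as a source of examples. Its
continuous analogue is the planar Cauchy transform, whose behavior under
bounded multipliers is described by the similarity principle of Bers and
Vekua. The next lemma is also known: it is a form of the identity between
the squared Pfaffian of $1/(\lambda_i-\lambda_j)$ and the hafnian of
$1/(\lambda_i-\lambda_j)^2$, familiar from the Ising model \cite{dms}.

For $S\subseteq\{1,\dots,N\}$, let $Q_S$ be the principal minor of $I-ZA$
indexed by $S$, with $Q_\emptyset=1$.

\begin{lemma}\label{match}
If $A$ is given by (\ref{cauchy}) and $i\in S$, then
$$
Q_S\ =\ Q_{S\setminus\{i\}}+\sum_{j\in S\setminus\{i\}}
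\frac{z_iz_j}{(\lambda_i-\lambda_j)^2}\,Q_{S\setminus\{i,j\}} .
$$
\end{lemma}

\begin{pf}
Expand $Q_S$ as a sum over permutations $\pi$ of $S$, and factor each
term according to the cycles of $\pi$. A fixed point contributes $1$, and
a longer cycle contributes $-\prod z_ja_{j\pi(j)}$, the product being
over its elements. The permutations in which $i$ lies on a cycle of
length one or two give the stated formula. So it suffices to show that
the contributions of the cycles on a given set $C\ni i$, with $|C|\ge3$,
sum to zero.

Each such cycle arises exactly once by inserting $i$ into a cycle on
$C\setminus\{i\}$. Inserting it between $j$ and the successor $k$ of $j$
multiplies the contribution by
$$
z_i\,\frac{a_{ji}a_{ik}}{a_{jk}}\ =\
z_i\left(\frac1{\lambda_j-\lambda_i}-\frac1{\lambda_k-\lambda_i}\right).
$$
As $j$ runs round the shorter cycle, these factors sum to zero.
\end{pf}

Thus $\det(I-ZA)$ is a matching polynomial, and its zeros can be located
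by the induction of O.~Heilmann and E.~Lieb \cite{hl}.

\begin{lemma}\label{est}
If $A$ is given by (\ref{cauchy}), and
$L=\max_i\sum_{j\ne i}|\lambda_i-\lambda_j|^{-2}$, then
$$
\mu(A)^2\ \le\ 4L,\qquad
\hm(A)^2\ \ge\ \frac{N(N-1)^2}{4\sum_i|\lambda_i|^2}.
$$
\end{lemma}

\begin{pf}
Suppose $|z_j|^2\le1/(4L)$ for every $j$. We show by induction on $|S|$
that $Q_S\ne0$, and that $|Q_S|\ge\frac12|Q_{S\setminus\{i\}}|$ for every
$i\in S$. The inductive hypothesis gives
$|Q_{S\setminus\{i,j\}}|\le2|Q_{S\setminus\{i\}}|$, so by
Lemma~\ref{match},
$$
|Q_S|\ \ge\ \Big(1-2\cdot\frac L{4L}\Big)|Q_{S\setminus\{i\}}|
\ =\ \frac12|Q_{S\setminus\{i\}}|\ >\ 0 .
$$
So $I-ZA$ is invertible whenever $\|Z\|^2\le1/(4L)$, which proves the
first inequality.

For the second, pair the terms $(i,j)$ and $(j,i)$ to get
$$
\frac{N(N-1)}2\ =\ \sum_{i,j}\lambda_ia_{ij}\ \le\
\|A\|\,\sqrt N\,\Big(\sum_i|\lambda_i|^2\Big)^{1/2},
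$$
and apply Lemma~\ref{skew}.
\end{pf}

It remains to choose points that are well separated, but lie in as small
a region as possible.

\medskip
\refstepcounter{equation}
\noindent{\bf Example \theequation}
Let $N=k^2$ with $k\ge2$, and let the $\lambda_i$ form a $k$-by-$k$
square grid of unit spacing, centered at the origin. Then
$$
\sum_i|\lambda_i|^2\ =\ \frac{N(N-1)}6 .
$$
At most $8m$ points of the grid are at distance $m$ from a given one in
the maximum norm, so
$$
L\ \le\ \sum_{m=1}^{k-1}\frac8m\ \le\ 8+4\log N .
$$
By Lemma~\ref{est}, the matrix (\ref{cauchy}) satisfies
\begin{equation}\label{grid}
\hm(A)^2\ \ge\ \frac32\,(N-1),\qquad \mu(A)^2\ \le\ 16\,(2+\log N).
\end{equation}

Given $n\ge4$, take $k=\lfloor\sqrt n\rfloor$, and add zero rows and
columns to make $A$ an $n$-by-$n$ matrix. This changes neither $\mu$ nor
$\hm$. As $n\le k^2+2k$, we have $N-1\ge\frac38n$. Also
$2+\log N\le\frac52\log n$. So (\ref{grid}) gives
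$$
\gamma_n^2\ \ge\ \frac{9\,n}{640\,\log n}\ >\ \frac n{81\,\log n}.
$$
For $n=2,3$ the lower bound in Theorem~\ref{main} is less than $1$, and
the identity matrix suffices. Together with Theorem~\ref{upper}, this
proves Theorem~\ref{main}.

\end{document}
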